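\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title[]{A short derivation of the Garnier system and its recurrences for the
diagonal correlations of the triangular Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte showed that the diagonal correlations $\langle\sigma_{0,0}\sigma_{N,N}\rangle$
of the anisotropic triangular Ising model are $\tau$-functions of a three-variable
Garnier system, and that they are generated by six coupled nonlinear recurrences in
$N$. We give a short, self-contained proof of both results. The $\tau$-function
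formula comes from the trace of a matrix with a single non-zero diagonal entry. The
recurrences come from the linear relation between three vectors in a plane and from
the vanishing of one $2\times2$ determinant.
\end{abstract}

\maketitle

The subject of this note is the diagonal two-point function of the Ising model on
the triangular lattice with three independent couplings. On the square lattice,
Jimbo and Miwa \cite{JM} expressed this function through a $\tau$-function of the
sixth Painlev\'e equation. Starting from Stephenson's Toeplitz determinant
\cite{Ste}, Witte \cite{Wit15} found the triangular analogue. He identified the
correlations with $\tau$-functions of a Garnier system, obtained a nonlinear
recurrence in the separation $N$, and showed how to recover the correlations from
its solution. These are Corollaries 1, 3 and 4 of \cite{Wit15}, and they are
Theorems \ref{T:tau}, \ref{T:rec} and \ref{T:recover} below. The results are
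Witte's, and our contribution is the proof.

We use the Garnier system in its matrix form. Let $t_0=0,t_1,t_2,t_3,t_4=1$ be
distinct and let $A(x)=\sum_{j=0}^4A_j/(x-t_j)$ be a $2\times2$ matrix. The
Schlesinger equations and their $\tau$-function \cite{JMU} are
\begin{equation}\label{Schl}
 dA_j=\sum_{k\ne j}[A_k,A_j]\,d\log(t_j-t_k),\qquad
 d\log\tau=\sum_{j<k}\tr(A_jA_k)\,d\log(t_j-t_k).
\end{equation}
Suppose that $A_j$ has eigenvalues $0,\theta_j$, and that $A_\infty=-\sum A_j$ is
diagonal with eigenvalues differing by $\theta_\infty$. Then \eqref{Schl} is the
Garnier system $\mathcal G_3$ with exponents $\theta_0,\dots,\theta_4,\theta_\infty$.
Its Hamiltonian form is reached by a standard change of variables: if
$\theta_\infty\neq0$ and the entry $A_{12}(x)$ has three distinct zeros $q_r$ away
from the $t_j$, then $q_r$ and $p_r=A_{11}(q_r)$ satisfy Garnier's Hamiltonian
equations (see \cite{IKSY} and \cite[\S2.3]{Maz}). As in \cite{Wit15}, a solution
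with triangular monodromy is called \emph{classical}.

The proof in \cite{Wit15} specialises the theory of semi-classical bi-orthogonal
polynomials built in \cite{FW} and \cite{Wit09}. That theory introduces four
families of spectral coefficients. It derives eight linear recurrences for them from
compatibility conditions, together with bilinear relations at the singular points,
and the discrete Garnier equations are then extracted from these. Toeplitz
determinants have also been identified with isomonodromic $\tau$-functions in
\cite{ITW,BG,Ber}. The shortest such argument known to us is Bertola's \cite{Ber}.
It is an induction on the size of the determinant, and each step uses the theorem of
Jimbo and Miwa on $\tau$-functions under Schlesinger transformations.

None of this is needed here. For the $\tau$-function we differentiate the
determinant at a fixed size, and the resulting trace has only one term. There is no
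induction, Christoffel--Darboux formula or Schlesinger transformation. For the
recurrences we define two polynomials as $2\times2$ determinants and read off the
two identities they satisfy, without any compatibility condition.

Several ingredients are old. The matrix $Z$ in the proof of Theorem \ref{T:tau}
solves the Riemann--Hilbert problem of Fokas, Its and Kitaev \cite{FIK}, in its form
for the circle \cite{BDJ}, and the passage from $Z$ to the Schlesinger equations is
the usual one. Lemma \ref{L:Bax} is classical \cite{Bax}. Recognising a Wronskian as
a polynomial by counting powers goes back to Laguerre \cite{Lag}, and it underlies
the work of Magnus \cite{Mag} and Yamada's Pad\'e method \cite{Yam}. The identities
of Proposition \ref{P:main} occur, with other normalisations, in \cite{IW,FW}. We
have not seen the trace computation elsewhere. Apart from the determinant formulae
for the correlations, which are also the starting point of \cite{Wit15}, the proofs
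quote nothing.

\subsection{The diagonal correlations of the triangular lattice}

Let $K_1,K_2,K_3$ be the horizontal, vertical and diagonal couplings, with
$K_3\ne0$, and put $z_i=\tanh K_i$ and $v_i=e^{-2K_i}$. Stephenson's formula
\cite{Ste} is
\begin{equation}\label{Toep}
 \langle\sigma_{0,0}\sigma_{N,N}\rangle=I_N:=\det(w_{j-k})_{0\le j,k<N},\qquad
 w(\zeta)=\sum_{k\in\mathbb Z}w_k\zeta^k
 =\frac{a-b\zeta-c\zeta^{-1}}{|a-b\zeta-c\zeta^{-1}|}\quad(|\zeta|=1),
\end{equation}
where $I_0=1$, $a=2z_3(1+z_1^2)(1+z_2^2)+4z_1z_2(1+z_3^2)$,
$c=(1-z_1^2)(1-z_2^2)$ and $b=z_3^2c$. Write
\begin{gather*}
 \mu=2v_1v_2,\qquad \beta_\pm=(1\pm v_3)^2,\qquad
 \Gamma=1+v_1^2v_2^2-(v_1^2+v_2^2)v_3^2,\\
 \Delta^2=\Gamma^2-\mu^2\beta_+\beta_-,\qquad
 \bar\Delta^2=\Gamma^2-\mu^2(1+v_3^2)^2,\qquad \gamma_\pm=\Gamma\pm\Delta .
\end{gather*}
Then $a/c=2\Gamma/(\mu\beta_+)$ and $b/c=\beta_-/\beta_+$. Factorising
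$w^2=(b\zeta^2-a\zeta+c)/(c\zeta^2-a\zeta+b)$ gives
\begin{gather}
 w=z_3\hat w,\qquad \hat w=\prod_{j=1}^4(\zeta-\xi_j)^{\rho_j},\qquad
 (\rho_1,\rho_2,\rho_3,\rho_4)=(-\tfrac12,-\tfrac12,\tfrac12,\tfrac12),\label{what}\\
 (\xi_1,\xi_2,\xi_3,\xi_4)=\Big(\frac{\gamma_-}{\mu\beta_+},\frac{\gamma_+}{\mu\beta_+},
 \frac{\gamma_+}{\mu\beta_-},\frac{\gamma_-}{\mu\beta_-}\Big),\qquad
 \xi_1\xi_3=\xi_2\xi_4=1.\label{xi}
\end{gather}
As in \cite{Wit15} we assume that the $\xi_j$ are distinct. By \eqref{diffs} below
this means $\Delta\bar\Delta\ne0$. No $\xi_j$ then lies on the unit circle. Indeed
$a-b\zeta-c\zeta^{-1}$ is real there only at $\zeta=\pm1$, and $\xi_j=\pm1$ would
make two of the points coincide. So $w$ is holomorphic and non-zero near the circle.
Complex couplings are allowed as long as the $\xi_j$ stay distinct, non-zero and off
the circle, and $w$ has such a branch.

For a Laurent series $f$ on the circle, $[f]_k$ denotes the coefficient of
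$\zeta^k$, and $[f]_{\ge n}$ and $[f]_{<n}$ denote the sums of the indicated terms.
If $I_n\ne0$, there is a unique monic polynomial $P_n$ of degree $n$ such that
$wP_n$ contains none of the powers $\zeta^0,\dots,\zeta^{n-1}$. Thus
\begin{equation}\label{split}
 wP_n=E_n+F_n,\qquad E_n=[wP_n]_{\ge n},\qquad F_n=[wP_n]_{<0}.
\end{equation}
The series $E_n$ converges on and inside the circle, and $F_n$ on and outside it.

\begin{theorem}\label{T:tau}
Let the $\xi_j$ in \eqref{what} vary independently near the values \eqref{xi}. The
Toeplitz determinant $\hat I_N$ of $\hat w$ depends only on the ratios
$t_j=\xi_j/\xi_4$. Wherever it is non-zero,
\begin{equation}\label{tau}
 \tau_N=\hat I_N\prod_{j=1}^4t_j^{-N\rho_j}\prod_{1\le j<k\le4}(t_j-t_k)^{\rho_j\rho_k}
\end{equation}
is the $\tau$-function of a classical solution of $\mathcal G_3$ with exponents
\[
 \left\{\begin{array}{cccccc}
 0&t_1&t_2&t_3&1&\infty\\
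 N&1/2&1/2&-1/2&-1/2&N
 \end{array}\right\}.
\]
In particular, at $t_1=z_3^2$, $t_3=\gamma_+/\gamma_-$, $t_2=t_1t_3$, and with
suitable branches,
\[
 \langle\sigma_{0,0}\sigma_{N,N}\rangle=z_3^{-N}
 \left[\frac{(t_1-t_3)(t_1-1)(t_2-t_3)(t_2-1)}{(t_1-t_2)(t_3-1)}\right]^{1/4}\tau_N .
\]
\end{theorem}

\begin{proof}
The last formula follows from \eqref{tau} and $I_N=z_3^N\hat I_N$. For the rest we
drop the hats, write $n$ for $N$, and put $\xi_0=0$ and $\mathsf e=\diag(0,1)$.
Since $\sum\rho_j=0$, the scaling $\xi_j\mapsto s\xi_j$ sends $w_k$ to $s^{-k}w_k$
and does not change $I_n$. We may therefore fix $\xi_4$ and use the $\xi_j$ in place
of the $t_j$ in \eqref{Schl}. For $n=0$ take $A_0=0$ and $A_j=-\rho_j\mathsf e$. Now
let $n\ge1$.

\emph{The solution.} On polynomials of degree less than $n$ let
$\mathcal Mp=\sum_{k=0}^{n-1}[wp]_k\zeta^k$, so that $\det\mathcal M=I_n$. Put
$P=P_n$ and $Q=\mathcal M^{-1}1$. Define $Z=Z_+$ inside the circle and $Z=Z_-$
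outside it, where
\[
 Z_+=\begin{pmatrix}P&[wP]_{\ge n}\\ Q&[wQ]_{\ge n}\end{pmatrix},\qquad
 Z_-=\begin{pmatrix}P&-[wP]_{<n}\\ Q&-[wQ]_{<n}\end{pmatrix}
 =\big(1+O(\zeta^{-1})\big)\diag(\zeta^n,-1).
\]
The matrices $Y_\pm=Z_\pm\diag(1,1/w)$ satisfy
$Y_+=Y_-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ near the circle.
Hence $\zeta^{-n}\det Z$ is entire and tends to $-1$, so $\det Z=-\zeta^n$. Hence
also the form
\[
 \omega=dY\,Y^{-1}=dZ\,Z^{-1}-Z\mathsf eZ^{-1}\sum_{j=1}^4\rho_j\,d\log(\zeta-\xi_j)
\]
has no jump on the circle. Here $d$ acts on $\zeta$ and on the $\xi_j$.

The singular part of $\omega$ at $\xi_j$ is $A_j\,d\log(\zeta-\xi_j)$. For $j\geq1$
we have $A_j=-\rho_j(Z\mathsf eZ^{-1})(\xi_j)$. The matrix $A_0$ is conjugate to
$n\mathsf e$, because $Z_+\diag(1,\zeta^{-n})$ is holomorphic and invertible at $0$.
At infinity the coefficients of the $d\xi_j$ vanish, and that of $d\zeta$ is
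$\diag(n,0)/\zeta+O(\zeta^{-2})$. By Liouville's theorem
\[
 \omega=\sum_{j=0}^4A_j\,d\log(\zeta-\xi_j),\qquad A_\infty=\diag(-n,0).
\]
The residues of $d\omega=\omega\wedge\omega$ are the Schlesinger equations, and the
exponents are as stated. The first column of $Y$ is polynomial, so the monodromy is
triangular.

\emph{Its $\tau$-function.} Let a prime denote $\partial/\partial\zeta$, let
$\partial_j=\partial/\partial\xi_j$, and put $L=Z^{-1}Z'$. By \eqref{Schl},
$\partial_j\log\tau$ is the residue at $\xi_j$ of
\[
 \tfrac12\tr(Y'Y^{-1})^2=\tfrac12\tr\Big(L-\frac{w'}{w}\mathsf e\Big)^2
 =\tfrac12\tr L^2-\frac{w'}{w}L_{22}+\frac12\Big(\frac{w'}{w}\Big)^2 .
\]
Since $L_{11}+L_{22}=n/\zeta$, this gives
\[
 \partial_j\log\tau=\rho_jL_{11}(\xi_j)-\frac{n\rho_j}{\xi_j}
 +\sum_{k\ne0,j}\frac{\rho_j\rho_k}{\xi_j-\xi_k}.
\]
It remains to show that $\partial_j\log I_n=\rho_jL_{11}(\xi_j)$.

\emph{The trace.} Write $\xi=\xi_j$ and let $R(\zeta)$ be the $(1,1)$ entry of
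$Z(\xi)^{-1}Z(\zeta)$. It is a linear combination of $P$ and $Q$, with $R(\xi)=1$
and $R'(\xi)=L_{11}(\xi)$. The $(1,2)$ entry vanishes at $\zeta=\xi$. This says that
$[wR]_{\ge n}$ vanishes at $\xi$ if $|\xi|<1$, and that $[wR]_{<n}$ does if
$|\xi|>1$. Moreover $[wR]_{<n}$ has no positive powers. So in both cases
$[wR]_{\ge n}/(\zeta-\xi)$ has only powers $\ge n$, and $[wR]_{<n}/(\zeta-\xi)$ has
only negative powers. Thus $wR/(\zeta-\xi)$ contains none of
$\zeta^0,\dots,\zeta^{n-1}$. As $\partial_jw=-\rho_jw/(\zeta-\xi)$, it follows that
\[
 \mathcal M^{-1}(\partial_j\mathcal M)\,p=-\rho_j\,\frac{p-p(\xi)R}{\zeta-\xi}
 \qquad(\deg p<n).
\]
This operator sends $(\zeta-\xi)^k$ to a multiple of $(\zeta-\xi)^{k-1}$ for
$k\ge1$. In the basis $(\zeta-\xi)^k$ its only non-zero diagonal entry can therefore
be the one for $k=0$, which is $\rho_jR'(\xi)$. Hence
$\partial_j\log I_n=\tr\mathcal M^{-1}\partial_j\mathcal M=\rho_jL_{11}(\xi_j)$.
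\end{proof}

We turn to the dependence on $N$. The weight satisfies
\begin{equation}\label{Pearson}
 \zeta Ww'=Uw,
\end{equation}
where, by \eqref{what} and \eqref{xi},
\begin{gather*}
 W=\prod_j(\zeta-\xi_j)=\zeta^4-e_1\zeta^3+e_2\zeta^2-e_1\zeta+1,\qquad
 U=\zeta W\sum_j\frac{\rho_j}{\zeta-\xi_j}=-m_1\zeta^3+m_2\zeta^2-m_1\zeta,\\
 e_1=\frac{2\Gamma(\beta_++\beta_-)}{\mu\beta_+\beta_-},\quad
 e_2=\frac{4\Gamma^2+\mu^2(\beta_+^2+\beta_-^2)}{\mu^2\beta_+\beta_-},\quad
 m_1=\frac{\Gamma(\beta_--\beta_+)}{\mu\beta_+\beta_-},\quad
 m_2=\frac{\beta_-^2-\beta_+^2}{\beta_+\beta_-}.
\end{gather*}
The coefficient of $\zeta^{n+1}$ in \eqref{Pearson} is the linear recurrence of
\cite[Corollary 2]{Wit15}:
\begin{equation}\label{lin}
 (n-3)w_{n-3}-[(n-2)e_1-m_1]w_{n-2}+[(n-1)e_2-m_2]w_{n-1}-[ne_1-m_1]w_n+(n+1)w_{n+1}=0 .
\end{equation}

If $I_n\ne0$, let $P_n^*$ be the unique polynomial of degree at most $n$ such that
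$P_n^*(0)=1$ and $wP_n^*$ contains none of $\zeta,\dots,\zeta^n$. Put
\[
 r_n=P_n(0),\quad \bar r_n=[P_n^*]_n,\quad \lambda_n=[P_n]_{n-1},\quad
 \bar\lambda_n=[P_n^*]_1,\quad h_n=I_{n+1}/I_n .
\]
Bars do not denote conjugation. Note that $r_0=\bar r_0=1$ and
$\lambda_0=\bar\lambda_0=0$. Cramer's rule gives $[wP_n]_n=[wP_n^*]_0=h_n$.

\begin{lemma}\label{L:Bax}
If $I_nI_{n+1}\ne0$, then
\begin{gather}
 h_{n+1}=h_n(1-r_{n+1}\bar r_{n+1}),\qquad
 \lambda_{n+1}-\lambda_n=r_{n+1}\bar r_n,\qquad
 \bar\lambda_{n+1}-\bar\lambda_n=\bar r_{n+1}r_n,\label{generic}\\
 E_n=h_n\zeta^n\big(1-\bar\lambda_{n+1}\zeta+O(\zeta^2)\big),\qquad
 F_n=-h_nr_{n+1}\zeta^{-1}+O(\zeta^{-2}).\label{ends}
\end{gather}
\end{lemma}

\begin{proof}
We have $P_{n+1}=\zeta P_n+r_{n+1}P_n^*$ and $P_{n+1}^*=P_n^*+\bar r_{n+1}\zeta P_n$.
Indeed, in each case the difference $p$ of the two sides is a combination of
$\zeta,\dots,\zeta^n$, and $wp$ contains none of these powers, so $p=0$ because
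$I_n\ne0$. The coefficients of $\zeta^n$ and $\zeta$, respectively, give the
relations for $\lambda$ and $\bar\lambda$. Multiplying by $w$ and taking constant
terms gives $[wP_n]_{-1}=-h_nr_{n+1}$ and then the relation for $h$. Finally,
$[wP_{n+1}^*\cdot P_n]_{n+1}=0$, while
$[wP_n\cdot P^*_{n+1}]_{n+1}=[wP_n]_{n+1}+h_n\bar\lambda_{n+1}$.
\end{proof}

The next proposition contains all the remaining work. It is no harder to prove for
any weight that is holomorphic and non-zero near the circle and satisfies
\eqref{Pearson}, where $W$ is monic of degree $M$ with no zero at the origin or on
the circle, and $U=u\zeta^M+\cdots$ is a polynomial of degree at most $M$. Put
$\nu_n=nW(0)-U(0)$. For the triangular lattice $M=4$, $u=0$ and $\nu_n=n$.

\begin{definition}
Let $D=\zeta W\,d/d\zeta$ and $\y_n=(P_n,E_n/w)$. For vectors $\mathbf a,\mathbf b$
let $\{\mathbf a,\mathbf b\}=w\,(a_1b_2-a_2b_1)$. Call $n$ \emph{regular} if
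$I_nI_{n+1}\neq0$ and $r_{n+1}\ne0$. For regular $n$ put
\[
 C_n=\{\y_n,\y_{n+1}\},\qquad T_n=\{\y_n,D\y_n\}/C_n,\qquad G_n=\{\y_{n+1},D\y_n\}/C_n .
\]
\end{definition}

\begin{proposition}\label{P:main}
For regular $n$ we have $C_n=-h_nr_{n+1}\zeta^n$, and $T_n$ and $G_n$ are
polynomials with
\begin{gather}
 T_n=(n+1+u)\zeta^{M-1}+\dots-\nu_n\frac{r_n}{r_{n+1}},\qquad
 G_n=(1+u)\zeta^M+\dots-\nu_n,\label{shape}\\
 D\y_n=T_n\y_{n+1}-G_n\y_n.\label{ladder}
\end{gather}
If $n-1$ is also regular, then
\begin{equation}\label{sum}
 G_n+G_{n-1}+(n-1)W-U=\Big(\zeta+\frac{r_{n+1}}{r_n}\Big)T_n .
\end{equation}
If $n$ and $n+1$ are regular, then at every zero $\xi$ of $W$
\begin{equation}\label{prod}
 \frac{h_{n+1}r_{n+2}}{h_nr_{n+1}}\,\xi\,T_n(\xi)T_{n+1}(\xi)
 =G_n(\xi)\big(G_n(\xi)-U(\xi)\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $\nabla=D-U$, so that $wD(f/w)=\nabla f$. By \eqref{split}, subtracting the
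first component of $\y_n$ from the second replaces $E_n$ by $-F_n$. This does not
change any determinant, so
\begin{align}
 \{\y_m,\y_n\}&=P_mE_n-E_mP_n=F_mP_n-P_mF_n,\notag\\
 B_{m,n}:=\{\y_m,D\y_n\}&=P_m\nabla E_n-E_mDP_n=F_mDP_n-P_m\nabla F_n.\label{two}
\end{align}
In each line the first expression is a series in ascending powers of $\zeta$ and the
second a series in descending powers. Both quantities are therefore polynomials. By
\eqref{ends}, their lowest and highest possible terms are as follows:
\begin{align*}
 \{\y_n,\y_{n+1}\}&=-h_nr_{n+1}\zeta^n,\\
 \{\y_{n-1},\y_{n+1}\}&=-h_{n-1}\big(r_{n+1}\zeta^{n-1}+r_n\zeta^n\big),\\
 B_{n,n}&=h_n\big(\nu_nr_n\zeta^n+\dots-(n+1+u)r_{n+1}\zeta^{n+M-1}\big),\\
 B_{n+1,n}&=h_nr_{n+1}\big(\nu_n\zeta^n+\dots-(1+u)\zeta^{n+M}\big).
\end{align*}
This proves \eqref{shape}. The product rule gives
$B_{n,n+1}-B_{n+1,n}=\nabla C_n=(nW-U)C_n$, and so
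\begin{equation}\label{Bmat}
 \begin{pmatrix}B_{n,n}&B_{n,n+1}\\B_{n+1,n}&B_{n+1,n+1}\end{pmatrix}
 =\begin{pmatrix}C_nT_n&C_n(G_n+nW-U)\\C_nG_n&C_{n+1}T_{n+1}\end{pmatrix}.
\end{equation}
Only the last entry requires $n+1$ to be regular.

Any three vectors in the plane satisfy
$\{\mathbf a,\mathbf b\}\mathbf c+\{\mathbf b,\mathbf c\}\mathbf a
=\{\mathbf a,\mathbf c\}\mathbf b$. For $\y_n,\y_{n+1},D\y_n$ this is
\eqref{ladder}. For $\y_{n-1},\y_n,\y_{n+1}$ it reads
\[
 C_{n-1}\y_{n+1}+C_n\y_{n-1}=(\zeta+r_{n+1}/r_n)\,C_{n-1}\y_n .
\]
Take the bracket with $D\y_n$ and divide by $C_{n-1}C_n$. By \eqref{Bmat} the result
is \eqref{sum}.

At a zero $\xi$ of $W$, \eqref{two} reduces to
$B_{m,n}(\xi)=-U(\xi)P_m(\xi)E_n(\xi)$ if $|\xi|<1$, and to
$B_{m,n}(\xi)=U(\xi)P_m(\xi)F_n(\xi)$ if $|\xi|>1$. So the matrix \eqref{Bmat} has
rank at most one there. The vanishing of its determinant is \eqref{prod}.
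\end{proof}

The recurrences are \eqref{sum} and \eqref{prod} written in co-ordinates. We return
to the triangular lattice.

\begin{definition}
Call a regular index $n$ \emph{admissible} if $T_n(\xi_4)\ne0$. For such $n$ define
$f_n^j$, $g_n^j$ and $\mathcal R_j$ by
\[
 f_n^j=\frac{T_n(\xi_j)}{T_n(\xi_4)},\qquad
 G_n=\zeta^4+g_n^3\zeta^3+g_n^2\zeta^2+g_n^1\zeta-n,\qquad
 \mathcal R_j=G_n(\xi_j)+n .
\]
Let $e_k^{(j)}$ be the $k$-th elementary symmetric function of the three $\xi_i$
with $i\ne j$, and put
\[
 s_k=\sum_{j=1}^4\frac{e_k^{(j)}f_n^j}{W'(\xi_j)}\qquad(k=0,1,2,3;\ f^4_n=1).
\]
\end{definition}

These $f_n^j,g_n^j$ are the variables of \cite{Wit15}. Indeed, \eqref{ladder} is the
relation by which \cite{FW} defines the spectral coefficients $\Theta_n,\Omega_n$,
with $T_n=(\kappa_{n+1}/\kappa_n)\zeta\Theta_n$ and $G_n=\zeta\Omega_n+U/2$, where
$\kappa_n^{-2}=h_n$. Admissibility is the condition for these variables to be
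defined; see also Remark \ref{R:adm}.

\begin{theorem}\label{T:rec}
If $n$ and $n+1$ are admissible, then for $j=1,2,3$
\begin{equation}\label{first}
 \frac{\xi_j}{\xi_4}f_n^jf_{n+1}^j=
 \frac{[\mathcal R_j-n][\mathcal R_j-n-U(\xi_j)]}{[\mathcal R_4-n][\mathcal R_4-n-U(\xi_4)]}.
\end{equation}
If $n-1$ and $n$ are admissible, then $s_0s_3\ne0$ and
\begin{equation}\label{second}
\begin{aligned}
 g_n^1+g_{n-1}^1-(n-1)e_1+m_1+(n+1)s_3/s_0-ns_2/s_3&=0,\\
 g_n^2+g_{n-1}^2+(n-1)e_2-m_2-(n+1)s_2/s_0+ns_1/s_3&=0,\\
 g_n^3+g_{n-1}^3-(n-1)e_1+m_1+(n+1)s_1/s_0-ns_0/s_3&=0.
\end{aligned}
\end{equation}
The initial values are $f_0^j=T_0(\xi_j)/T_0(\xi_4)$, where
\begin{equation}\label{T0}
 w_{-1}T_0=w_{-1}\zeta^3+[2w_{-2}-(e_1+m_1)w_{-1}]\zeta^2+(m_1w_0+w_1)\zeta,
\end{equation}
and
\begin{gather*}
 g_0^1=-m_1-\frac{w_1}{w_0},\qquad
 g_0^3=\frac{2w_{-2}}{w_{-1}}-\frac{w_{-1}}{w_0}-e_1-m_1,\\
 g_0^2=m_2+\frac{m_1w_0+w_1}{w_{-1}}+\frac{(e_1-m_1)w_1-2w_2}{w_0}.
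\end{gather*}
\end{theorem}

\begin{proof}
Divide \eqref{prod} at $\xi_j$ by \eqref{prod} at $\xi_4$, where its left side is
non-zero. This gives \eqref{first}.

By Lagrange interpolation, $T_n/T_n(\xi_4)=s_0\zeta^3-s_1\zeta^2+s_2\zeta-s_3$.
Comparing with \eqref{shape} shows that $s_0\ne0$ and
\begin{equation}\label{Tn}
 T_n=\frac{n+1}{s_0}\big(s_0\zeta^3-s_1\zeta^2+s_2\zeta-s_3\big),\qquad
 \frac{s_3}{s_0}=\frac{n\,r_n}{(n+1)\,r_{n+1}} .
\end{equation}
If $n-1$ is admissible then $nr_n\neq0$, so $s_3\neq0$. The coefficients of
$\zeta,\zeta^2,\zeta^3$ in \eqref{sum} are now \eqref{second}.

For $n=0$ we have $P_0=1$, $r_1=-w_{-1}/w_0$ and $C_0=w_{-1}$. So \eqref{two} gives
$w_{-1}T_0=\nabla E_0=-\nabla F_0$. The first expression yields the coefficients of
$1$ and $\zeta$ in \eqref{T0}, and the second yields those of $\zeta^2$ and
$\zeta^3$. The first component of \eqref{ladder} is $G_0=(\zeta+r_1)T_0$. This gives
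the $g_0^j$, after \eqref{lin} at $n=1$ is used to remove $w_{-2}$ from $g_0^2$.
\end{proof}

\begin{theorem}\label{T:recover}
Let $0,1,\dots,n$ be admissible. Then
\begin{align}
 (n+1)\lambda_{n+1}-n\lambda_n&=g_n^3-ne_1+(n+1)s_1/s_0,\label{lam}\\
 (n+1)\bar\lambda_{n+1}-n\bar\lambda_n&=g_n^1-ne_1+m_1+(n+1)s_3/s_0,\label{lambar}
\end{align}
and, if $n\ge1$,
\begin{equation}\label{rI}
 \frac{r_{n+1}}{r_n}=\frac{n\,s_0}{(n+1)\,s_3},\qquad
 \frac{I_{n+1}I_{n-1}}{I_n^2}=1-r_n\bar r_n .
\end{equation}
Starting from $I_0=1$, $I_1=w_0$ and $r_1=\lambda_1=-w_{-1}/w_0$, these relations
determine the correlations. Here $\bar r_n$ is found from either
$\lambda_{n+1}-\lambda_n=r_{n+1}\bar r_n$ or
$\bar\lambda_n-\bar\lambda_{n-1}=\bar r_nr_{n-1}$.
\end{theorem}

\begin{proof}
The relations \eqref{rI} are contained in \eqref{Tn} and \eqref{generic}. The two
components of \eqref{ladder} are
\[
 DP_n=T_nP_{n+1}-G_nP_n,\qquad \nabla E_n=T_nE_{n+1}-G_nE_n .
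\]
The coefficient of $\zeta^{n+3}$ in the first is \eqref{lam}. By \eqref{ends}, the
coefficient of $\zeta^{n+1}$ in the second, divided by $h_n$, is
\[
 -(n+1)\bar\lambda_{n+1}-ne_1+m_1=T_n(0)\,h_{n+1}/h_n-g_n^1-n\bar\lambda_{n+1}.
\]
By \eqref{shape} and \eqref{generic},
$T_n(0)h_{n+1}/h_n=T_n(0)+n(\bar\lambda_{n+1}-\bar\lambda_n)$. Together with
$T_n(0)=-(n+1)s_3/s_0$ this gives \eqref{lambar}.
\end{proof}

In \cite{Wit15} these equations are written out in terms of the couplings. We record
the substitution, which is needed only for comparison. With
$\ell_\pm=2\Gamma v_3\pm\Delta(1+v_3^2)$, \eqref{xi} gives
\begin{equation}\label{diffs}
 \mu\beta_+\beta_-\,(\xi_2-\xi_1,\ \xi_3-\xi_4,\ \xi_3-\xi_1,\ \xi_4-\xi_2,\ \xi_4-\xi_1,\ \xi_3-\xi_2)
 =2\,(\beta_-\Delta,\ \beta_+\Delta,\ \ell_+,\ \ell_-,\ 2v_3\gamma_-,\ 2v_3\gamma_+).
\end{equation}
Also $\gamma_+\gamma_-=\mu^2\beta_+\beta_-$ and
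$\ell_+\ell_-=-\beta_+\beta_-\bar\Delta^2$. So, with
$\eta=-16v_3\Delta\ell_+\ell_-/(\mu\beta_+^2\beta_-)$,
\[
 \big(\eta/W'(\xi_j)\big)_{j=1}^4=
 (\ell_-\gamma_+,\ -\ell_+\gamma_-,\ -z_3^2\ell_-\gamma_-,\ z_3^2\ell_+\gamma_+).
\]
Since $e_1^{(j)}=e_1-\xi_j$, $e_2^{(j)}=(e_1-\xi_j^{-1})/\xi_j$ and
$e_3^{(j)}=\xi_j^{-1}$, the four auxiliary variables $\mathcal S_k$ of
\cite[Definition 1]{Wit15} are, term by term,
\[
 \mathcal S_1=\eta s_0,\qquad \mathcal S_2=\mu\beta_-\eta s_3,\qquad
 \mathcal S_3=\mu\beta_+\beta_-\eta s_1,\qquad \mathcal S_4=\mu^2\beta_+\beta_-^2\eta s_2 .
\]
Finally, $U(\xi_j)=\rho_j\xi_jW'(\xi_j)$ and $\ell_+=\beta_-\Delta+2v_3\gamma_+$ give
\[
 -U(\xi_1)=\frac{8v_3\Delta}{\mu^2\beta_+^3}
 \left(\frac{2(\Delta^2-\mu^2v_3\beta_+)}{\gamma_+}-\Delta\right).
\]
The change $\Delta\mapsto-\Delta$ sends $U(\xi_1)$ to $U(\xi_2)$ and $U(\xi_4)$ to
$U(\xi_3)$, and $v_3\mapsto-v_3$ sends $U(\xi_1)$ to $-U(\xi_4)$. With these values,
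Theorems \ref{T:rec} and \ref{T:recover} are Corollaries 3 and 4 of \cite{Wit15}.

\subsection{Row and column correlations of the rectangular lattice}

The column correlation $\langle\sigma_{0,0}\sigma_{0,N}\rangle$ is the Toeplitz
determinant \cite{MW} of
\[
 w=\left[\frac{(1-\alpha_1\zeta)(1-\alpha_2\zeta^{-1})}{(1-\alpha_1\zeta^{-1})(1-\alpha_2\zeta)}\right]^{1/2},
 \qquad \alpha_1=z_2\frac{1-z_1}{1+z_1},\qquad \alpha_2=\frac1{z_2}\,\frac{1-z_1}{1+z_1}.
\]
This is a constant multiple of $\hat w$ with
$(\xi_1,\xi_2,\xi_3,\xi_4)=(\alpha_1,\alpha_2^{-1},\alpha_1^{-1},\alpha_2)$. When
these points are distinct, \eqref{lin} and Theorems \ref{T:rec} and \ref{T:recover}
hold as they stand, with
\[
 e_1=\frac{(\alpha_1+\alpha_2)(1+\alpha_1\alpha_2)}{\alpha_1\alpha_2},\quad
 e_2=\frac{\alpha_1^2+\alpha_2^2+(1+\alpha_1\alpha_2)^2}{\alpha_1\alpha_2},\quad
 m_1=\frac{(\alpha_1-\alpha_2)(1+\alpha_1\alpha_2)}{2\alpha_1\alpha_2},\quad
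 m_2=\frac{\alpha_1^2-\alpha_2^2}{\alpha_1\alpha_2}.
\]
Exchanging $z_1$ and $z_2$ gives the row correlations.

\subsection{Diagonal correlations of the rectangular lattice}

For $K_3=0$ the weight is $w=[(1-\alpha\zeta^{-1})/(1-\alpha\zeta)]^{1/2}$, where
$\alpha^{-1}=\sinh2K_1\sinh2K_2$. For $\alpha\ne\pm1$, Proposition \ref{P:main}
applies directly, with $W=(\zeta-\alpha)(\zeta-\alpha^{-1})$ and
$U=-\frac12\zeta^2+\alpha\zeta-\frac12$. It gives
\[
 T_n=(n+\tfrac12)\Big(\zeta-\frac{r_n}{r_{n+1}}\Big),\qquad
 G_n=\tfrac12\zeta^2-g_n\zeta-n-\tfrac12,
\]
where the second formula defines $g_n$. Put $f_n=\alpha^2T_n(\alpha^{-1})/T_n(\alpha)$,
so that $r_{n+1}/r_n=(\alpha^2-f_n)/(\alpha(1-f_n))$. Wherever these variables are
defined, \eqref{prod} and \eqref{sum} become
\begin{gather*}
 \frac{f_nf_{n+1}}{\alpha^2}=
 \frac{[g_n+(n+1)\alpha-\alpha^{-1}]\,[g_n+(n+\frac12)\alpha-\frac12\alpha^{-1}]}
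      {[g_n+n\alpha^{-1}]\,[g_n+(n+\frac12)\alpha^{-1}-\frac12\alpha]},\\
 g_n+g_{n-1}+n\alpha+\frac{n-1}{\alpha}
 +(n+\tfrac12)\left(\frac{\alpha^2-f_n}{\alpha(1-f_n)}-\frac{\alpha(1-f_n)}{\alpha^2-f_n}\right)=0 .
\end{gather*}
This is the discrete Painlev\'e V system of \cite[Proposition 1]{Wit15}.

\begin{remark}\label{R:adm}
Admissibility need not be known in advance, because it follows from the hypothesis
$\mathcal S_1\mathcal S_2\ne0$ of \cite{Wit15} for as long as the iteration can be
carried out. (That hypothesis must be read for $n\ge1$, since $\mathcal S_2=0$ at
$n=0$.) The index $0$ is admissible exactly when the denominators in the initial
values are non-zero.

Suppose that $n$ is admissible and that \eqref{first} can be solved for
$f^j_{n+1}$, that is, its denominator and the $f_n^j$ are non-zero. The polynomial
$\tilde T=\zeta^{-n-1}B_{n+1,n+1}$, of degree at most three, exists because
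$I_{n+1}\ne0$. The rank one argument gives
$\zeta\tilde TT_n=-h_nr_{n+1}G_n(G_n-U)$ at each $\xi_j$. So $\tilde T(\xi_4)\ne0$,
and the computed values of $f_{n+1}^j$ are $\tilde T(\xi_j)/\tilde T(\xi_4)$. Since
$\tilde T(0)=(n+1)h_{n+1}r_{n+1}$, the condition $\mathcal S_2\ne0$ at $n+1$ gives
$I_{n+2}\ne0$. The coefficient of $\zeta^3$ in $\tilde T$ is then
$-(n+2)h_{n+1}r_{n+2}$, so $\mathcal S_1\ne0$ gives $r_{n+2}\ne0$. Hence $n+1$ is
admissible.
\end{remark}

\begin{remark}
For real couplings, $\hat I_N$ is not identically zero near \eqref{xi}. Thus
\eqref{tau} continues the $\tau$-function holomorphically across the zeros of
$\hat I_N$. To see this, note that two of the $\xi_j$ lie inside the circle and that
$|\xi_1\xi_2|<1$. Up to a constant factor, $\hat w$ is therefore
\[
 \zeta^{-\epsilon}\prod_{|\xi_j|<1}(1-\xi_j/\zeta)^{\rho_j}
 \prod_{|\xi_j|>1}(1-\zeta/\xi_j)^{\rho_j},\qquad \epsilon\in\{0,1\}.
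\]
The determinant of this weight is holomorphic on the unit polydisc whose
co-ordinates are the inner $\xi_j$ and the reciprocals of the outer ones. If
$\epsilon=0$, it equals $1$ at the origin. If $\epsilon=1$, set every co-ordinate
except $x=1/\xi_3$ to zero. The determinant is then
$(-1)^N[(1-x\zeta)^{-1/2}]_N$, which is non-zero for $x\neq0$.
\end{remark}

\begin{remark}
The first row of $Y_+$ in the proof of Theorem \ref{T:tau} is $\y_n$. So, for
regular $n\geq1$, the $(1,2)$ entry of $Y'Y^{-1}$ is $h_nr_{n+1}T_n/(\zeta W)$. The
Garnier co-ordinates $q_r$ are therefore the zeros of $T_n$ divided by $\xi_4$, and
the $f_n^j$ are symmetric functions of them. As in \cite{Wit15}, the Curie, N\'eel
and disorder points, where singularities coalesce, are not treated.
\end{remark}

\end{document}
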